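# Sharp rates of Ulam-Hyers stability for the logistic map, with applications in biology and economics

Claude

*Autonomous unpublished manuscript*

**Abstract:**

We determine how well exact solutions of the logistic difference equation follow approximate solutions with errors of size δ, over infinite time. The distance is $O(\delta)$ if and only if there is an attracting cycle. At every other parameter it is at least a constant times $\sqrt\delta$. For Lebesgue almost every parameter without an attracting cycle, it equals $(\log\frac1\delta)^{-1+o(1)}$. Hence almost every logistic map is Ulam-Hyers stable, while almost no chaotic one admits a Hölder estimate. We apply this to a discrete SIS model and a monopoly model.

## 1. Introduction:

Ulam-Hyers (UH) stability asks whether a sequence that satisfies an equation up to small errors must stay near an exact solution. We study it for

$$x_{t+1}=F_r(x_t),\qquad F_r(x)=rx(1-x),\qquad x_t\in[0,1],\quad 0<r\le4. \tag{1}$$

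A *δ-approximate solution* is a sequence $(y_t)_{t\ge0}$ in $[0,1]$ with $|y_{t+1}-F_r(y_t)|\le\delta$ for all $t$. Put

$$\omega_r(\delta)=\sup_{y}\ \inf_{x\in[0,1]}\ \sup_{t\ge0}|F_r^t(x)-y_t|, \tag{2}$$

where $y$ runs over the δ-approximate solutions. Equation (1) is *UH stable* if $\omega_r(\delta)\to0$ as $\delta\to0$. In dynamics this property is called shadowing, and the bound $\omega_r(\delta)=O(\delta)$ is called Lipschitz shadowing. The rate matters in applications, since it says how small the errors must be.

Ahmed, El-Sayed, El-Saka and Ashry [1] gave the sufficient condition $|f'|<K<1$ for a difference equation. For (1) this covers $0<r<1$, where the population dies out. Call $r$ *regular* if $F_r$ has a cycle with multiplier of modulus less than 1. The non-regular parameters have positive measure [15]. Our result is the following.

**Theorem.** *Let $L=\log(1/\delta)$. The following hold for all sufficiently small $\delta>0$, depending on $r$ and, in (c), on $\beta$.*

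*(a) If $r$ is regular, then $\delta/5\le\omega_r(\delta)\le C_r\delta$.*

*(b) If $r$ is not regular, then $\omega_r(\delta)\ge\kappa_r\sqrt\delta$ with $\kappa_r>0$. If all cycles are repelling, one can take $\kappa_r=1/6$.*

*(c) For Lebesgue almost every non-regular $r$ and every $\beta>1$,*

$$\frac1{L^{\beta}}\ \le\ \omega_r(\delta)\ \le\ C_r\,\frac{\log\log L}{L}. \tag{3}$$

*In particular, (1) is UH stable for almost every $r\in(0,4]$.*

Later work on UH stability treats the logistic differential equation ([20], [22]) and gives general sufficient conditions for linear bounds ([8], [12]). By (b), no criterion giving a linear bound on $[0,1]$ can apply at a non-regular parameter.

The closest earlier work concerns shadowing. Coven, Kan and Yorke [11] proved that tent maps have shadowing for almost every slope. Chen [10] characterized shadowing by a linking property for maps conjugate to maps of constant slope, and proved it for the Feigenbaum map [9]. These criteria are topological and give no rate for (1). Also, a null set of slopes need not correspond to a null set of values of $r$. Shadowing for quadratic maps has also been studied over finite times [14] and with a shifted parameter [19].

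Part (a) is a form of the classical shadowing lemma, included for completeness. Part (b) has precedents for diffeomorphisms [21] and transitive circle maps [16]; here it covers every parameter, including the infinitely renormalizable ones. Part (c) is the main result, and we know of no earlier rate at typical chaotic parameters.

In sec. 2 we derive six propositions. In sec. 3 we deduce the Theorem and give the applications.

## 2. Quantitative UH stability for the quadratic system

The substitution $x\mapsto r(x-\frac12)$ turns (1) into

$$f(x)=f_a(x)=a-x^2,\qquad I=[-r/2,r/2],\qquad a=r(r-2)/4. \tag{4}$$

Here $|I|\le4$ and $|f'|\le4$ on $I$. The modulus $\omega$ of $f$, defined as in (2), satisfies $\omega(r\delta)=r\,\omega_r(\delta)$. By compactness, an upper bound for $\omega$ need only be proved for arbitrarily long finite segments. Write

$$c_n=f^n(0),\qquad \Delta_n=(f^{n-1})'(c_1)=\prod_{j=1}^{n-1}(-2c_j),\qquad g_\pm(x)=\pm\sqrt{\max(a-x,0)}.$$

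The maps $g_\pm$ send $I$ into $I$. If $g_\pm(x)\ne0$, then $f(g_\pm(x))=x$. For an approximate solution, $s_t$ denotes a sign with $y_t=s_t|y_t|$, so that $g_{s_t}(f(y_t))=y_t$.

We use the following published results. The first three are in [18].

* **(K1)** There is at most one non-repelling cycle, and an attracting cycle attracts $0$. If all cycles are repelling, the iterated preimages of $0$ are dense in $I$.
* **(K2)** (Minimum principle.) If $(f^p)'$ has no zero on a compact interval, then $|(f^p)'|$ attains its minimum there at an endpoint.
* **(K3)** (Mañé.) If a compact forward invariant set contains neither $0$ nor a non-repelling periodic point, then $|(f^p)'|>3$ on it for some $p$.
* **(K4)** (Avila and Moreira: [5] for (5) and (6); [6], [7] for the weak regularity condition (7).) For almost every non-regular $a\in(0,2)$, all cycles are repelling and

$$\liminf_{n\to\infty}\tfrac1n\log|\Delta_n|>0, \tag{5}$$

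$$\inf_{n\ge1}n^\beta|c_n|>0\quad\text{for every }\beta>1, \tag{6}$$

$$\lim_{\theta\to0}\ \limsup_{n\to\infty}\ \frac1n\sum_{1\le j\le n,\ |c_j|<\theta}\log\frac1{|c_j|}=0. \tag{7}$$

We call such parameters *typical*.

* **(K5)** (Levin [17], Avila [4].) If $\sum_n|\Delta_n|^{-1}<\infty$, then $\sum_{n\ge1}\Delta_n^{-1}\ne0$.
* **(K6)** (Exponential shrinking [23].) Under (5), components of the $n$-th preimage of a small disc centred on the Julia set are exponentially small, uniformly. For typical $a$ the Julia set contains $0$, and hence $I$ by (K1). So there are $C,\rho_0>0$ and $\lambda\in(1,4]$ such that every interval $W\subset I$ with $|f^n(W)|\le\rho_0$ has $|W|\le C\lambda^{-n}$.

### 2.1 Regular parameters

Suppose that $f$ has an attracting cycle. Choose a relatively open neighbourhood $U_0$ of the cycle, with closure in the basin and $f(\overline{U_0})\subset U_0$. The sets $f^{-k}(U_0)$ increase to the basin.

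Apply (K1) and (K3) to the complement of the basin. For large $k$ and some $p$, the set $U=f^{-k}(U_0)$ contains an interval $[-\eta,\eta]$, satisfies $f(\overline U)\subset U$, and has $|(f^p)'|>3$ on $I\setminus U$. Since $\overline U$ is a compact subset of the basin, $|(f^q)'|<1/3$ on $\overline U$ for some $q$. These two inequalities persist, with $2$ and $1/2$, on fixed neighbourhoods of the two sets.

For small δ, a finite approximate solution that enters $U$ stays there. Let $T$ be its entry time, or its last time if it never enters. Put $x_T=y_T$, and define $x_{t+1}=f(x_t)$ for $t\ge T$ and $x_t=g_{s_t}(x_{t+1})$ for $t<T$. Let $e_t=|x_t-y_t|$.

For $t\ge T$, induction gives $e_{t+q}\le e_t/2+4^q\delta$ along $t=T,T+q,\dots$. Hence $e_t=O(\delta)$ for all $t\ge T$.

For $t<T$ we have $|y_t|\ge\eta$. If $e_{t+1}+\delta<\eta^2$, then $x_{t+1}<a$, so $f(x_t)=x_{t+1}$ and $e_t\le(e_{t+1}+\delta)/\eta$. Starting from $e_{t+p}\le4^p\delta$, this keeps the preceding $p$ errors of order δ. Expansion then gives $2e_t\le e_{t+p}+4^p\delta$, so $e_t\le4^p\delta$. Backward induction from $T$ proves:

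**Proposition (1):** *If $f$ has an attracting cycle, then $\omega(\delta)=O(\delta)$.*

### 2.2 All other parameters

Suppose first that $z$ is a neutral periodic point. Choose $G=f^k$ with $G(z)=z$ and $G'(z)=1$. Near $z$ the map $G$ is increasing and $|G(x)-x|\le M(x-z)^2$. Let $J\subset I$ be an interval with endpoint $z$ and length $h=\sqrt{\delta/(2M)}$.

Any sequence $u_i\in J$ with $|u_{i+1}-u_i|\le\delta/2$ gives a δ-approximate solution $y_{ik+j}=f^j(u_i)$, $0\le j<k$. Let $u_i$ travel from one end of $J$ to the other and back. A $G$-orbit that stays near $z$ is monotone, so it cannot follow $u_i$ at distance less than $h/2$. Thus $\omega(\delta)\ge h/2$.

Now suppose that all cycles are repelling. The first step below follows the idea of [16]. Assume for contradiction that $\omega(9\varepsilon^2)<\varepsilon$, where $0<3\varepsilon\le r/2$. The sequence $3\varepsilon,c_1,c_2,\dots$ is a $9\varepsilon^2$-approximate solution. So some $x_0>2\varepsilon$ satisfies $|f^t(x_0)-c_t|<\varepsilon$ for all $t\ge1$.

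Let $J=[0,x_0]$. By (K1) there is a least $p\ge1$ with $0\in f^p(J)$. The even map $G=f^p$ has no critical point in $(0,x_0]$. Therefore

$$|G(J)|<\varepsilon,\qquad G(J)\subset(-\varepsilon,\varepsilon).$$

Choose $H=\pm G$ decreasing on $J$. It equals $G$ or is conjugate to $G$ by $x\mapsto-x$, so its cycles are repelling. As $0$ is not periodic, $0<H(0)<\varepsilon$, and $H$ has a fixed point $q\in(0,\varepsilon)$. Let $b$ be the least positive critical point of $G$ in $I$, or $r/2$ if there is none.

*Case 1: $H(b)\le-b$.* Since $H(x_0)>-x_0$, some $z\in(x_0,b]$ has $H(z)=-z$. Both $q$ and $-z$ are repelling fixed points, so (K2) gives $|H'|>1$ on $[q,z]\supset[\varepsilon,2\varepsilon]$. This contradicts $|G(J)|<\varepsilon$.

*Case 2: $H(b)>-b$.* Then $H$ and $G$ map $B=[-b,b]$ into its interior. So $b\ne r/2$, and $f^j(b)=0$ for some $0<j<p$. The interval $f^j(B)$ has endpoints $0$ and $c_j$. Since $c_{p-j}=G(b)\in B$, we get

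$$G^k(0)=f^j\big(G^{k-1}(c_{p-j})\big)\in f^j(B)\qquad(k\ge1).$$

Hence $H^2(0)$ has the same sign as $H(0)$, and $H^2$ is an increasing map of $[0,H(0)]$ into itself. Its least fixed point there is not repelling, a contradiction. We have shown:

**Proposition (2):** *If $f$ has no attracting cycle, then $\omega(\delta)\ge\kappa\sqrt\delta$ for some $\kappa>0$ and all small δ. If all cycles are repelling, one can take $\kappa=1/3$.*

### 2.3 A logarithmic lower bound

From now on $a$ is typical. We first record a Hölder form of (K6). Put $\alpha=\log\lambda/\log4\le1$. There is $C_0\ge4$ such that

$$|W|\le C_0\lambda^{-n}|f^n(W)|^\alpha\quad\text{whenever $f^n$ is monotone on the interval }W\subset I. \tag{8}$$

Indeed, if $0<|f^n(W)|\le\rho_0$, take the largest $k$ with $4^k|f^n(W)|\le\rho_0$ and apply (K6) to $f^{n+k}$. Otherwise, first cut $f^n(W)$ into boundedly many short pieces.

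Take $y_0=0$, $y_1=a+\delta$, and $y_{t+1}=f(y_t)$ for $t\ge1$. This sequence lies in $I$ for small δ, because $a<2$. Suppose that an exact solution satisfies $|x_t-y_t|<\min_{1\le j\le n}|c_j|$ for all $t$. Since $x_1\le a$, the interval $W=[x_1,y_1]$ contains $[a,a+\delta]$.

Let $1\le j\le n$. If $f^{j-1}$ is monotone on $W$, its image has endpoints $x_j,y_j$, contains $c_j$, and is shorter than $|c_j|$. It therefore misses $0$, and $f^j$ is monotone on $W$. By induction $f^n$ is monotone on $W$, and (8) gives $\delta\le4C_0\lambda^{-n}$. This proves:

**Proposition (3):** *For typical $a$ and small δ, if $4C_0\lambda^{-n}<\delta$, then $\omega(\delta)\ge\min_{1\le j\le n}|c_j|$.*

### 2.4 An upper bound from detours

Backward iteration with $g_\pm$ produces a true orbit unless it passes above the critical value $a$. To prevent this, we replace pieces of the critical orbit by nearby orbits that avoid $0$. This is a quantitative form of the linking idea of [10], [11].

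An *$(N,\varepsilon)$-detour* is an exact orbit $w_0,\dots,w_m$ in $I$, with $1\le m\le N$, such that

$$w_m=c_m,\qquad |w_0|\le e^{-\sqrt N},\qquad |w_j-c_j|\le\varepsilon\ \text{ and }\ |w_j|\ge5^{-N}\quad(0\le j<m). \tag{9}$$

Let $\Gamma$ be a composition of $n$ maps $g_\pm$, and let $J\subset I$ be a closed interval. Then $\Gamma(J)$ is either a point or an interval that $f^n$ maps monotonically into $J$. By (8),

$$|\Gamma(x)-\Gamma(x')|\le C_0\lambda^{-n}|x-x'|^\alpha\qquad(x,x'\in I). \tag{10}$$

For a δ-approximate solution put $\Gamma_{k,t}=g_{s_k}\circ\dots\circ g_{s_{t-1}}$. We have

$$\Gamma_{k,t}(y_t)-y_k=\sum_{j=k}^{t-1}\big[\Gamma_{k,j+1}(y_{j+1})-\Gamma_{k,j+1}(f(y_j))\big].$$

So (10) gives a constant $C_1\ge1$ with

$$|\Gamma_{k,t}(x)-y_k|\le C_1\delta^\alpha+C_0\lambda^{-(t-k)}|x-y_t|^\alpha\qquad(x\in I). \tag{11}$$

Assume that an $(N,\varepsilon)$-detour exists. Put $\sigma=e^{-\sqrt N}$ and $\kappa=5^{-N}$. Choose positive integers $p_1,\dots,p_5$ in succession, depending only on $f$, so that

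$$\tau=\kappa^{p_1},\quad M=p_2N,\quad\eta=\kappa^{p_3},\quad M'=p_4N\ge M,\quad\delta=\kappa^{p_5}$$

satisfy

$$C_0\tau^\alpha\le\frac\kappa2,\quad 4C_0\lambda^{N-M}\le\frac\tau3,\quad 2\cdot4^M\eta\le\frac\tau3,\quad 4C_0\lambda^{-M'}\le\frac\eta3,\quad C_1\delta^\alpha\le\frac{\eta^2}4.$$

For large $N$ we also have, using (6),

$$|c_j|>3\sigma\quad(1\le j\le M'),\qquad C_1\delta^\alpha+C_0(3\sigma)^\alpha\le1/N. \tag{12}$$

Let $y$ be a δ-approximate solution. Call a time $t$ *critical* if $|y_t|<\eta$. For such $t$,

$$|y_{t+j}-c_j|\le4^j(\eta+\delta)\le\tau/3\qquad(0\le j\le M). \tag{13}$$

By (12) and (13), critical times are more than $M$ apart. Choose an arbitrarily large $T$ that is either critical or more than $M$ beyond all critical times. The *marked* times are $T$ and the critical times before it.

We construct an exact orbit backward from $x_T=y_T$, keeping $|x_t|\le2\sigma$ at every marked time $t<T$. In particular, $|x_t-y_t|\le3\sigma$ at all marked times.

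*Step 1: away from critical times.* Let $t$ be marked, with $x_t$ already defined, and suppose that $[k,t)$ contains no critical time. Put $x_k=\Gamma_{k,t}(x_t)$. By (11) and (12), $|x_k-y_k|\le1/N$. We claim that $x_k\ne0$, which gives $f(x_k)=x_{k+1}$.

If $t=T$ or $t-k\ge M'$, then (11) gives $|x_k-y_k|\le\eta^2/4+\eta/3<|y_k|$, and the claim follows.

Otherwise $V=[-3\sigma,3\sigma]$ contains both $x_t$ and $y_t$. We show by downward induction on $k$ that $0\notin\Gamma_{k,t}(V)$. By the induction hypothesis, $f^{t-k-1}$ maps $W=\Gamma_{k+1,t}(V)$ onto $V$. Since $f^{t-k-1}(a)=c_{t-k}\notin V$, we have $a\notin W$. On the other hand, $W$ contains the point

$$\Gamma_{k+1,t}(y_t)\le y_{k+1}+\eta^2/4\le a-\eta^2+\delta+\eta^2/4<a.$$

So the whole interval $W$ lies below $a$, and $0\notin g_{s_k}(W)$. This proves the claim.

*Step 2: through a critical time.* Let $t'<t$ be consecutive marked times. Use Step 1 down to time $t'+m$. Since $t-t'-m>M-N$, (11) and (13) give

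$$|x_{t'+m}-w_m|\le\eta^2/4+\tau/3+\tau/3\le\tau.$$

Continue backward using the signs of $w_{m-1},\dots,w_0$ instead of those of $y$. By (10),

$$|x_{t'+j}-w_j|\le C_0\tau^\alpha\le\kappa/2\qquad(0\le j<m).$$

By (9), these points are nonzero, so the orbit remains exact. Moreover $|x_{t'}|\le2\sigma$, and

$$|x_{t'+j}-y_{t'+j}|\le\kappa/2+\varepsilon+\tau/3\le\varepsilon+1/N.$$

Repeat these steps down to the first marked time, and finish with Step 1. With $A=p_5\log5$, we obtain:

**Proposition (4):** *For typical $a$ there are $A,N_0>0$ with the following property. If $N\ge N_0$ and $f_a$ has an $(N,\varepsilon)$-detour, then $\omega(e^{-AN})\le\varepsilon+1/N$.*

### 2.5 Detours at nearby parameters

Fix a typical $a$. We find many intervals of nearby parameters that have detours. We use Pliss times as in [3] and distortion estimates of the kind used in [13], [24]. All constants depend only on $a$.

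*Times of good expansion.* By (5) and (7), there are $\theta\in(0,1)$ and $\chi>0$ such that the numbers

$$\xi_j=\log|2c_j|+\mathbf 1_{\{|c_j|<\theta\}}\log|c_j|$$

satisfy $\sum_{1\le j<n}\xi_j\ge2\chi n$ for large $n$. Put $P_n=\sum_{1\le j<n}(\xi_j-\chi)$. Call $n$ a *record* if $P_n>P_j$ for all $1\le j<n$.

The running maximum of $P_n$ increases only at records, each time by less than $2$. Also $P_n\ge\chi n$ for large $n$. So for large $N$ there are at least $\chi N/5$ records in $[N^{2/3},N/2]$.

At a record $n$, the definition gives $|\Delta_n/\Delta_j|\ge e^{\chi(n-j)}\max(1,\theta/|c_j|)$ for $j<n$. With $K=\theta^{-1}(e^\chi-1)^{-1}$, it follows that

$$|\Delta_j|\le e^{-\chi(n-j)}|\Delta_n|\quad(j\le n),\qquad \sum_{j=1}^{n-1}\frac{|\Delta_j|}{|c_j|}\le K|\Delta_n|. \tag{14}$$

*Distortion.* Put $X_j(v,u)=f_{a+v}^{j-1}(a+v+u)$. Thus $X_j(v,0)$ is the critical orbit of $f_{a+v}$. Differentiation gives

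$$D_j:=\partial_uX_j=\prod_{i=1}^{j-1}(-2X_i),\qquad \partial_vX_j=D_j\sum_{i=1}^jD_i^{-1}.$$

Let $S=\sum_{i\ge1}|\Delta_i|^{-1}\ge1$ and $s=\sum_{i\ge1}\Delta_i^{-1}$. By (K5), $s\ne0$. Fix $\gamma\in(0,\frac12]$ with $(e^\gamma-1)S\le|s|/4$, and put $h=\gamma/(10SK)$.

Let $n$ be a record. On the square $Q=\{|v|,|u|\le h/|\Delta_n|\}$ we claim that

$$e^{-\gamma}\le D_j/\Delta_j\le e^\gamma\qquad(1\le j\le n). \tag{15}$$

This is clear for $j=1$. Suppose it holds up to some $j<n$. For $i\le j$ we then have $|\partial_uX_i|\le2|\Delta_i|$ and $|\partial_vX_i|\le3S|\Delta_i|$, so $|X_i-c_i|\le5Sh|\Delta_i/\Delta_n|$. By (14),

$$\sum_{i\le j}|X_i/c_i-1|\le5ShK=\gamma/2.$$

Since $D_{j+1}/\Delta_{j+1}=\prod_{i\le j}X_i/c_i$, this proves (15) for $j+1$.

For large $n$, (15) gives $|\sum_{i\le n}D_i^{-1}-s|\le|s|/2$. Hence on $Q$,

$$\tfrac14|s|\,|\Delta_n|\le|\partial_vX_n|\le3S|\Delta_n|. \tag{16}$$

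*Hitting the critical point.* Put $\rho=h|s|/16$. By (16), the values $X_n(v,0)$ for $|v|\le h/(2|\Delta_n|)$ cover $[c_n-2\rho,c_n+2\rho]$.

By (K1), fix a finite set of iterated preimages of $0$ that comes within $\rho$ of every point of $I$. Choose a member $z$ within $\rho$ of $c_n$, say with $f^\ell(z)=0$. As $0$ is not periodic, $(f^\ell)'(z)\ne0$. So $z$ has a smooth continuation $z(v)$ with $f_{a+v}^\ell(z(v))=0$. For large $n$, the intermediate value theorem gives $v_*$ with

$$|v_*|\le h/(2|\Delta_n|),\qquad X_n(v_*,0)=z(v_*).$$

Put $k=n+\ell$, so that $X_k(v_*,0)=0$.

Only finitely many pairs $(z,\ell)$ occur. Near each point $(x,v)=(z,0)$, the derivative $\partial_xf_{a+v}^\ell$ is bounded away from zero, and the first derivatives of $f^i_{a+v}$, $i\le\ell$, are bounded. By (15) and (16), $(X_n,v)$ stays in such a neighbourhood on

$$Q'=\{|v-v_*|,\ |u|\le h'/|\Delta_n|\}\subset Q,$$

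for a fixed small $h'\in(0,\min(1,h/2))$ and all large $n$. The chain rule and (14)–(16) then give $\Lambda\ge1$, independent of the large record $n$, such that on $Q'$

$$\frac{|\Delta_n|}\Lambda\le|\partial_uX_k|,\ |\partial_vX_k|\le\Lambda|\Delta_n|,\qquad |\partial_uX_j|\le\Lambda|\Delta_n|\quad(j\le k). \tag{17}$$

*Constructing the detour.* Let $N$ be large, $n\in[N^{2/3},N/2]$ a record, and $1/N\le\varepsilon\le h'$. Take $v$ with

$$\frac\varepsilon{4\Lambda^3|\Delta_n|}<|v-v_*|<\frac\varepsilon{2\Lambda^3|\Delta_n|}, \tag{18}$$

on the side of $v_*$ where $X_k(v,0)$ has the sign of $\partial_uX_k$. By (17),

$$\varepsilon/(4\Lambda^4)\le|X_k(v,0)|\le\varepsilon/(2\Lambda^2).$$

Decreasing $u$ from $0$, we reach a point $(v,u)\in Q'$ with

$$X_k(v,u)=-X_k(v,0),\qquad \frac\varepsilon{2\Lambda^5|\Delta_n|}\le-u\le\frac\varepsilon{\Lambda|\Delta_n|}.$$

Set $w_0=\sqrt{-u}$, $m=k+1\le N$, and $w_j=X_j(v,u)$ for $1\le j\le m$. This is an orbit of $f_{a+v}$. We check (9) for that map when $N$ is large.

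* The map is even, so $w_m=X_m(v,0)$.
* By (17), $|w_j-X_j(v,0)|\le\varepsilon$ for $1\le j\le k$.
* By (14), $|w_0|\le e^{-\chi(n-1)/2}\le e^{-\sqrt N}\le\varepsilon$. In particular, the orbit lies in the invariant interval of $f_{a+v}$.
* The lower bounds on $-u$ and $|X_k(v,0)|$, with $|\Delta_n|\le4^n$, give $|w_0|,|w_k|\ge5^{-N}$.
* The product $\prod_{j=1}^{k-1}|2w_j|=|\partial_uX_k|$ is at least $1$, and each factor is at most $4$. So $|w_j|\ge5^{-N}$ for $1\le j<k$.

Thus (18) gives an open interval of parameters with $(N,\varepsilon)$-detours. It has length $\varepsilon/(4\Lambda^3|\Delta_n|)$ and lies within $h/|\Delta_n|$ of $a$.

Assign to $n$ the integer $i$ with $2^{-i-1}<h/|\Delta_n|\le2^{-i}$. By (14), each $i$ is assigned to at most $1+\log2/\chi$ records. We conclude:

**Proposition (5):** *For typical $a$ there is a positive integer $R$ with the following property. For all large $N$ and all $\varepsilon\in[1/N,1/R]$, there are at least $N/R$ integers $i\ge0$ for which $(a-2^{-i},a+2^{-i})$ contains an open interval of length $2^{-i}\varepsilon/R$ consisting of parameters with an $(N,\varepsilon)$-detour.*

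### 2.6 Sets with many holes are small

The last ingredient is an estimate of mean porosity type (compare [25]). We prove it by the moment argument familiar from the John–Nirenberg inequality and Khasminskii's lemma.

Let $E\subset[0,2)$ be nonempty and $0<\rho<1$. Say that $x\in E$ has a *$\rho$-hole at scale $i\ge0$* if $(x-2^{-i},x+2^{-i})$ contains an open interval of length $\rho2^{-i}$ disjoint from $E$. The open sets

$$U_i=\{y:\rho2^{-i-2}<\operatorname{dist}(y,E)<\rho2^{-i-1}\}$$

are pairwise disjoint. Let $Q_i(x)$ be the half-open dyadic interval of length $2^{-i}$ containing $x$, and let $3Q$ denote the concentric triple of $Q$. Put

$$\psi_i(x)=2^i|U_i\cap3Q_i(x)|,\qquad\Psi=\sum_{i\ge0}\psi_i.$$

If $x$ has a hole at scale $i$, the 1-Lipschitz function $\operatorname{dist}(\cdot,E)$ rises from $0$ to at least $\rho2^{-i-1}$ between $x$ and the centre of the hole. Hence $\psi_i(x)\ge\rho/4$.

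For a dyadic interval $Q$ of length $2^{-j}$,

$$\int_Q\sum_{i\ge j}\psi_i\le3\sum_{i\ge j}|U_i\cap3Q|\le9|Q|.$$

Now $\Psi^n\le n!\sum_{i_1\le\dots\le i_n}\psi_{i_1}\cdots\psi_{i_n}$, and $\psi_i$ is constant on dyadic intervals of length $2^{-i}$. Summing and integrating from the last index to the first gives $\int_0^2\Psi^n\le2\cdot9^nn!$. Hence $\int_0^2e^{\Psi/18}\le4$, and Markov's inequality yields:

**Proposition (6):** *The points of $E$ with $\rho$-holes at $k$ or more scales form a set of outer measure at most $4e^{-\rho k/72}$.*

## 3. Applications:

**1) Logistic difference equation: proof of the Theorem.**

The upper bound in (a) is Proposition (1). For the lower bound, take an approximate solution with $|y_1-F_r(y_0)|=\delta$. Every exact solution then satisfies $\delta\le|y_1-x_1|+4|y_0-x_0|$.

Part (b) follows from Proposition (2), since $\omega_r(\delta)=\omega(r\delta)/r$ and $r\le4$.

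For (c), every $r\le2$ except $r=1$ is regular, and $r\mapsto a$ is a diffeomorphism from $(2,4)$ onto $(0,2)$. By (K4), it suffices to treat almost every typical $a$. Proposition (3) with $n=O(L)$, together with (6), gives $\omega(\delta)\ge\mathrm{const}\cdot L^{-\beta}$ for every $\beta>1$. The constant is absorbed by starting from a smaller $\beta$.

For the upper bound, fix a positive integer $R$. For large $N$ put

$$\varepsilon_{N,R}=144R^2\,\frac{\log\log N}N.$$

Let $E_{N,R}$ be the set of parameters in $(0,2)$ with no $(N,\varepsilon_{N,R})$-detour. Let $B_{N,R}$ be the set of its points that have $(\varepsilon_{N,R}/R)$-holes at $N/R$ or more scales. By Proposition (6), $B_{N,R}$ has outer measure at most $4(\log N)^{-2}$.

This bound is summable over $N=2^j$. By the Borel–Cantelli lemma, almost every parameter belongs, for every $R$, to only finitely many of the sets $B_{2^j,R}$.

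Take a typical $a$ with this property, and let $R$ be given by Proposition (5). For large $N$, that proposition says that $a\in E_{N,R}$ implies $a\in B_{N,R}$. So $f_a$ has an $(N,\varepsilon_{N,R})$-detour for all large $N=2^j$.

Given small δ, choose $N=2^j$ with $L/(2A)<N\le L/A$. Then Proposition (4) gives

$$\omega(\delta)\le\omega(e^{-AN})\le\varepsilon_{N,R}+\frac1N\le C\,\frac{\log\log L}L.$$

Rescaling to $\omega_r$ proves (3). ∎

Two examples show the limits of the Theorem.

* The exponent in (b) is attained at $r=4$. The substitution $x=\sin^2(\pi\theta/2)$ is Lipschitz with a $\frac12$-Hölder inverse, and it conjugates $F_4$ to the full tent map. The inverse branches of that map contract $[0,1]$ by $1/2$, so it has Lipschitz shadowing. Hence $\omega_4(\delta)=O(\sqrt\delta)$.
* "Almost every" cannot be dropped. Suppose that $r<4$, all cycles are repelling, and $d=\inf_{j\ge1}|c_j|>0$. If $\omega(\delta)<d$ for a small δ, the argument of sec. 2.3 makes every $f^n$ monotone on $[a,a+\delta]$, contradicting (K1). So UH stability fails. An example is $r\approx3.679$, where $c_3$ is the positive fixed point. This is the obstruction found for tent maps in [11].

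**2) Discrete SIS infection model.**

In the model of [2], the infected fraction satisfies

$$z_{t+1}=z_t+bz_t(1-z_t)-gz_t,\qquad b>0,\quad0<g\le1.$$

Put $r=1+b-g$ and assume $r\le4$. The substitution $x=bz/r$ gives (1), so the Theorem applies on the invariant interval $[0,r/b]\supset[0,1]$. The error bound is linear when $r<3$ and $b\ne g$. At the epidemic threshold $b=g$, no bound better than $\sqrt\delta$ holds. For almost every non-regular $r$, the rate is (3).

**3) Monopoly with bounded rationality.**

For profit $q(\mu-\nu q)$ and adjustment speed $b$, with $\mu,\nu,b>0$, the model in [1] is

$$q_{t+1}=q_t\,[1+b(\mu-2\nu q_t)].$$

The substitution $x=2b\nu q/r$ gives (1) with $r=1+b\mu$. Since $r>1$, the contraction condition of [1] never holds on the whole state interval $[0,r/(2b\nu)]$. By the Theorem, the model is nevertheless UH stable there for almost every $b\mu\in(0,3]$, with a linear bound exactly when it has an attracting cycle. The second example above shows that it is not UH stable for every $b\mu$.

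In conclusion, almost every logistic map is UH stable, at one of two rates. To guarantee accuracy $\varepsilon$ for all time against worst-case errors, about $\log(1/\varepsilon)$ correct digits per step suffice at a regular parameter. At almost every other parameter, $\varepsilon^{-1+o(1)}$ digits are necessary and sufficient. We have not determined the factor $L^{o(1)}$ between the two sides of (3), nor all the rates that occur on the exceptional null set.

## References

[1] E. Ahmed, A. M. A. El-Sayed, H. A. A. El-Saka, G. A. Ashry, On applications of Ulam-Hyers stability in biology and economics, arXiv:1004.1354.

[2] L. J. S. Allen, Some discrete-time SI, SIR, and SIS epidemic models, Math. Biosci. 124 (1994).

[3] J. F. Alves, C. Bonatti, M. Viana, SRB measures for partially hyperbolic systems whose central direction is mostly expanding, Invent. Math. 140 (2000).

[4] A. Avila, Infinitesimal perturbations of rational maps, Nonlinearity 15 (2002).

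[5] A. Avila, C. G. Moreira, Statistical properties of unimodal maps: the quadratic family, Ann. of Math. 161 (2005).

[6] A. Avila, C. G. Moreira, Statistical properties of unimodal maps: smooth families with negative Schwarzian derivative, Astérisque 286 (2003).

[7] A. Avila, C. G. Moreira, Phase-parameter relation and sharp statistical properties for general families of unimodal maps, Contemp. Math. 389 (2005).

[8] L. Backes, D. Dragičević, M. Onitsuka, M. Pituk, Conditional Lipschitz shadowing for ordinary differential equations, arXiv:2210.15967.

[9] L. Chen, Shadowing property for nondegenerate zero entropy piecewise monotone maps, Stony Brook IMS preprint 1990/9.

[10] L. Chen, Linking and the shadowing property for piecewise monotone maps, Proc. Amer. Math. Soc. 113 (1991).

[11] E. M. Coven, I. Kan, J. A. Yorke, Pseudo-orbit shadowing in the family of tent maps, Trans. Amer. Math. Soc. 308 (1988).

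[12] D. Dragičević, M. Onitsuka, New conditions for Lipschitz shadowing of nonautonomous dynamics, arXiv:2611.39545.

[13] B. Gao, W. Shen, Summability implies Collet-Eckmann almost surely, arXiv:1111.3720.

[14] S. M. Hammel, J. A. Yorke, C. Grebogi, Do numerical orbits of chaotic dynamical processes represent true orbits?, J. Complexity 3 (1987).

[15] M. V. Jakobson, Absolutely continuous invariant measures for one-parameter families of one-dimensional maps, Comm. Math. Phys. 81 (1981).

[16] A. Koropecki, E. R. Pujals, Some consequences of the shadowing property in low dimensions, arXiv:1109.5074.

[17] G. Levin, On an analytic approach to the Fatou conjecture, Fund. Math. 171 (2002).

[18] W. de Melo, S. van Strien, One-Dimensional Dynamics, Springer, 1993.

[19] H. E. Nusse, J. A. Yorke, Is every approximate trajectory of some process near an exact trajectory of a nearby process?, Comm. Math. Phys. 114 (1988).

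[20] M. Onitsuka, Conditional Ulam stability and its application to the logistic model, Appl. Math. Lett. 122 (2021).

[21] S. Yu. Pilyugin, S. Tikhomirov, Lipschitz shadowing implies structural stability, Nonlinearity 23 (2010).

[22] D. Popa, I. Raşa, A. Viorel, Approximate solutions of the logistic equation and Ulam stability, Appl. Math. Lett. 85 (2018).

[23] F. Przytycki, J. Rivera-Letelier, S. Smirnov, Equivalence and topological invariance of conditions for non-uniform hyperbolicity in the iteration of rational maps, Invent. Math. 151 (2003).

[24] M. Tsujii, Positive Lyapunov exponents in families of one dimensional dynamical systems, Invent. Math. 111 (1993).

[25] P. Koskela, S. Rohde, Hausdorff dimension and mean porosity, Math. Ann. 309 (1997).
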